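\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=27mm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ben}{\begin{enumerate}[{\rm (1)}]}
\newcommand{\een}{\end{enumerate}}
\def\cA{{\mathcal A}}\def\cB{{\mathcal B}}\def\cG{{\mathcal G}}
\def\cH{{\mathcal H}}\def\cK{{\mathcal K}}\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}\def\cR{{\mathcal R}}\def\cS{{\mathcal S}}
\def\fM{{\mathfrak M}}\def\fC{{\mathfrak C}}\def\fX{{\mathfrak X}}
\def\rr{{\mathbb R}}\def\cc{{\mathbb C}}\def\zz{{\mathbb Z}}
\def\e{{\rm e}}\def\i{{\rm i}}\def\d{{\rm d}}
\def\tr{\mathop{\rm tr}}\def\spec{\mathop{\rm sp}}
\def\Ent{{\rm Ent}}\def\fr{{\rm fr}}\def\one{{\bf 1}}
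\def\n{^{(n)}}

\begin{document}
\title{Rigidity of two-times measurement entropy production\\ without ergodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small{\bf Abstract.}
Benoist, Bruneau, Jak\v si\'c, Panati and Pillet proved that the two-times
measurement entropy production (2TMEP) of an open quantum system does not depend
on the initial state of its reservoirs, provided these are ergodic. We remove
this hypothesis for typical lattice spin reservoirs. In the thermodynamic limit
of the measurement protocol with periodic boundary conditions, their conclusion
holds for generic translation invariant interactions, in any dimension and at
any temperature, and for Lebesgue almost every spin chain of given range
$r\ge3$. It holds for all initial states of subextensive relative entropy, and
this threshold is sharp. Along the way we prove that almost every translation
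invariant four-site Hamiltonian on a ring has simple spectrum, for every length
and every spin. For the modular formula that defines the 2TMEP directly in
infinite volume we show that, in contrast, ergodicity is necessary, and we find
the optimal bounds that hold in its absence.}

\tableofcontents

\section{Introduction}

The two-times measurement of entropy was introduced by Kurchan and
Tasaki~\cite{Ku,Ta} in order to extend the classical fluctuation relations to
quantum systems. Its statistics coincides with a spectral measure of a relative
modular operator, proposed independently in~\cite{TM}; see~\cite{JOPP}. In these
works the system starts in the reference state $\omega$ that defines the
measured observable. Benoist, Bruneau, Jak\v si\'c, Panati and Pillet~\cite{B1}
gave a modular formula for the statistics in any normal initial state, and
discovered that it is rigid: if the reservoirs are ergodic, the first
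measurement erases their initial state.

Ergodicity remains the standing hypothesis in the later work on this phenomenon:
the thermodynamic limit~\cite{B2}, the quantum Gallavotti--Cohen
theorem~\cite{B3}, and the review~\cite{B4}. It holds for free Fermi gases with
absolutely continuous one-particle spectrum. To our knowledge it has not been
verified for any non-integrable translation invariant spin system.

In this work we ask what happens without it. There are two answers. For the
modular formula, rigidity for all couplings is {\em equivalent} to ergodicity,
apart from the trivial case of a trace (Theorem~\ref{thm-conv}). For the
measurement protocol itself, performed on large finite reservoirs, ergodicity
can be replaced by a condition on spectral degeneracies
(Theorem~\ref{thm-tdl}), and this condition can be proved for almost all
interactions (Theorem~\ref{thm-gen}). These last two theorems are our principal
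results.

The mechanism behind Theorem~\ref{thm-tdl} comes from the theory of
thermalization. M\"uller, Adlam, Masanes and Wiebe~\cite{MAMW}, following Lima,
used the variational principle to show that dephasing by a translation
invariant Hamiltonian with simple spectrum turns a state of nearly maximal
entropy into a locally thermal one; see~\cite{FBC} for finite size estimates.
Iyoda, Kaneko and Sagawa~\cite{IKS} used weak eigenstate thermalization to
derive a fluctuation theorem for a bath in a typical eigenstate. We adapt the
argument of~\cite{MAMW} to several correlated reservoirs and to degenerate
spectra. The main difficulty is then to verify the spectral hypothesis. Generic
simplicity of the spectrum on a ring was proved by Keating, Linden and
Wells~\cite{KLW} for spin $1/2$ and odd prime lengths, and is conjectured in
general in~\cite[Conjecture~1]{HH}. Theorem~\ref{thm-ring} proves that
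conjecture for interactions involving four or more consecutive sites.

The paper is organized as follows. Section~\ref{sec-mod} recalls the modular
formula and the result of~\cite{B1}, and Section~\ref{sec-spin} describes spin
reservoirs. The results are stated in Section~\ref{sec-main} and discussed in
Section~\ref{sec-rem}. Section~\ref{sec-proofs} contains the proofs.

\subsection{Two-times measurement entropy production and modular structure}
\label{sec-mod}

We use the conventions of~\cite{B1}. Let $(\cO,\tau,\omega)$ be a
$C^\ast$-quantum dynamical system whose reference state is modular, that is,
$(\varsigma_\omega,-1)$-KMS for some $C^\ast$-dynamics $\varsigma_\omega$. Let
$(\cH,\pi,\Omega)$ be its GNS representation, $\fM=\pi(\cO)''$, and let
$\Delta$, $J$ be the modular operator and conjugation. We omit $\pi$ from the
notation, and $\cN$ is the set of normal states on $\fM$. We assume that $\tau$
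extends to a $W^\ast$-dynamics on $\fM$ and set $\omega_t=\omega\circ\tau^t$.
The 2TMEP in the state $\nu\in\cN$ is the probability measure $Q_{\nu,t}$
defined by
\begin{equation}\label{eq-def}
\int_\rr\e^{-\i\theta s}\d Q_{\nu,t}(s)=\lim_{R\to\infty}\frac1R\int_0^R
\nu\big(\varsigma_\omega^y([D\omega_{-t}:D\omega]_{\i\theta})\big)\d y,
\qquad\theta\in\rr,
\end{equation}
where $[D\omega_{-t}:D\omega]_{\i\theta}=\Delta_{\omega_{-t}|\omega}^{\i\theta}
\Delta^{-\i\theta}\in\fM$ is the Connes cocycle.

For a finite system, $Q_{\nu,t}$ is the law of the difference between the
outcomes of two measurements of $-\log\omega$, made at times $0$ and $t$ on a
system prepared in the state $\nu$. The right-hand side of~\eqref{eq-def} is then
$\bar\nu([D\omega_{-t}:D\omega]_{\i\theta})$, where $\bar\nu=\sum_aP_a\nu P_a$
and the $P_a$ are the eigenprojections of $\omega$~\cite[Section~1.3]{B1}. For
density matrices we write $\Ent(\nu|\omega)=\tr\nu(\log\omega-\log\nu)\le0$.

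Typically $\tau$ is obtained from a free dynamics $\tau_\fr$, which preserves
$\omega$, by adding $\i[V,\,\cdot\,]$ to its generator, where $V=V^\ast\in\cO$
is the coupling. Let $\Gamma_t\in\cO$ be the unitary solution of
$\partial_t\Gamma_t=\i\Gamma_t\tau_\fr^t(V)$, $\Gamma_0=\one$. Then
$\omega_{-t}=\omega(\Gamma_t^\ast\,\cdot\,\Gamma_t)$, and therefore
\begin{equation}\label{eq-coc}
[D\omega_{-t}:D\omega]_{\i\theta}=\Gamma_t\,\varsigma_\omega^\theta(\Gamma_t^\ast).
\end{equation}
An open quantum system is the special case
$\cO=\cO_\cS\otimes\cO_1\otimes\cdots\otimes\cO_M$,
$\omega=\omega_\cS\otimes\omega_\cR$. Here $\cO_\cS$ is the matrix algebra of a
small system with Hilbert space $\cK_\cS$ and Hamiltonian $H_\cS$, $\omega_\cS$
is its normalized trace, and $\omega_\cR=\omega_1\otimes\cdots\otimes\omega_M$,
where $\omega_j$ is a $\beta_j$-KMS state, $\beta_j>0$, for the dynamics
$\tau_j$ of the $j$-th reservoir. Directly coupled reservoirs correspond to
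$\dim\cK_\cS=1$. We write $\nu_\cS$ for the restriction of $\nu$ to $\cO_\cS$.

The rigidity theorem~\cite[Theorems~1.5 and~1.6]{B1} states that
$Q_{\nu,t}=Q_{\omega,t}$ for all $\nu\in\cN$ if
$(\cO,\varsigma_\omega,\omega)$ is ergodic, and that for an open system with
ergodic reservoirs
\begin{equation}\label{eq-old}
Q_{\nu,t}=Q_{\nu_\cS\otimes\omega_\cR,t},\qquad
\dim\cK_\cS\,\min\spec\nu_\cS\le\frac{\d Q_{\nu,t}}{\d Q_{\omega,t}}\le\dim\cK_\cS.
\end{equation}

\subsection{Spin reservoirs}
\label{sec-spin}

Let $\cA$ be the quasi-local algebra over $\zz^d$ with single site space
$\cc^q$, $q\ge2$, let $\cA_\Lambda$ be its local subalgebras and $T_x$ the
translations. Fix $\lambda>0$ and let $\cB$ be the separable real Banach space
of translation invariant interactions with
\[
\|\Phi\|=\sum_{X\ni0}\e^{\lambda|X|}\|\Phi(X)\|<\infty.
\]
The interactions of range $r$, those vanishing on sets of $\ell^\infty$-diameter
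larger than $r$, form a finite dimensional subspace $\cB_r$. Each $\Phi\in\cB$
generates a $C^\ast$-dynamics $\tau_\Phi$~\cite[Theorem~6.2.4]{BR2}.

Let $\Lambda_n\uparrow\zz^d$ be rectangular boxes. We view each of them as a
torus, and also write $T_x$ for its periodic translations. The periodic
Hamiltonian $H_n(\Phi)\in\cA_{\Lambda_n}$ is the sum of the $\Phi(X)$,
transported to the torus, where $X$ runs, modulo the period lattice, over the
finite sets on which $\zz^d\to\Lambda_n$ is injective.

Consider an open system with $\cO_j=\cA$ and $\tau_j=\tau_{\Phi_j}$. We assume:
\begin{quote}{\bf (U)} For each $j$, $\omega_j$ is the unique translation
invariant $(\tau_{\Phi_j},\beta_j)$-KMS state.
\end{quote}
Choose $\Phi_j\n\to\Phi_j$ in $\cB$, the main case being $\Phi_j\n=\Phi_j$. The
$n$-th finite system has the algebra
$\cO\n=\cO_\cS\otimes\cA_{\Lambda_n}^{\otimes M}$ and the Hamiltonian
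$H_\cS+\sum_jH_j\n+V\n$. Here $H_j\n=H_n(\Phi_j\n)$ acts on the $j$-th
reservoir, and the self-adjoint $V\n\in\cO\n$ converge to $V$ in norm. Its
reference state is
\[
\omega\n=\e^{-S\n}/\tr\e^{-S\n},\qquad S\n=\sum_j\beta_jH_j\n.
\]
Given initial states $\nu\n$ on $\cO\n$, we denote by $Q_t\n$ the 2TMEP of this
finite system.

The unitaries that translate the $j$-th reservoir commute with $S\n$. Their
joint eigenvalues are called the momenta of that reservoir. The assumption that
replaces ergodicity is:
\begin{quote}{\bf (ND)} There is $D$ such that, for all $j$ and all large $n$, at
most $D$ momenta of the $j$-th reservoir occur in any eigenspace of $S\n$. If
$D>1$, the $\omega_j$ are factor states.
\end{quote}
The bound holds if the eigenvalues of $S\n$, as an operator on the reservoirs
alone, have multiplicity at most $D$.

\subsection{Main results}
\label{sec-main}

We begin with the modular formula. Let $\fC\subset\fM$ be the centralizer of
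$\omega$, the algebra of fixed points of $\varsigma_\omega$. The system
$(\cO,\varsigma_\omega,\omega)$ is ergodic iff $\fC=\cc\one$. Since $\omega$ is a
trace on $\fC$, each $\nu\in\cN$ has a density $h_\nu\ge0$, affiliated with
$\fC$, such that $\nu=\omega(h_\nu\,\cdot\,)$ on $\fC$. The following elementary
result needs no ergodicity, nor the assumption of~\cite{B1} that the cocycle
belongs to $\cO$.

\begin{theorem}\label{thm-mod}
Let $\nu\in\cN$.
\ben
\item The limit~\eqref{eq-def} exists, and $Q_{\nu,t}$ is the spectral measure
of $-\log\Delta_{\omega_{-t}|\omega}$ for the vector $h_\nu^{1/2}\Omega$. There
is a positive $\fC$-valued measure $F_t$ on $\rr$, independent of $\nu$, such
that $Q_{\nu,t}(B)=\nu(F_t(B))$.
\item $Q_{\nu,t}\ll Q_{\omega,t}$, and for every lower semicontinuous convex
$f:[0,\infty)\to[0,\infty]$,
\begin{equation}\label{eq-bounds}
\inf\spec h_\nu\le\frac{\d Q_{\nu,t}}{\d Q_{\omega,t}}\le\sup\spec h_\nu,\qquad
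\int_\rr f\Big(\frac{\d Q_{\nu,t}}{\d Q_{\omega,t}}\Big)\d Q_{\omega,t}
\le\omega(f(h_\nu)).
\end{equation}
\item If $\omega(h_\nu^p)<\infty$ for all $p\in\rr$, then $Q_{\nu,t}(t\,\cdot\,)$
and $Q_{\omega,t}(t\,\cdot\,)$ satisfy the same large deviation bounds as
$t\to\infty$.
\een
\end{theorem}

Now fix $\tau_\fr$ and let the coupling range over all self-adjoint $V\in\cO$.
We write $Q^V_{\nu,t}$ for the corresponding measures.

\begin{theorem}\label{thm-conv}
\ben
\item $Q^V_{\nu,t}=Q^V_{\omega,t}$ for all $\nu\in\cN$, $V$ and $t$ iff either
$(\cO,\varsigma_\omega,\omega)$ is ergodic or $\omega$ is a trace.
\item Suppose that $\omega$ is a non-tracial factor state, and let
$\nu,\mu\in\cN$, $c>0$. Then $Q^V_{\nu,t}\le c\,Q^V_{\mu,t}$ for all $V$ and $t$
iff $\nu\le c\mu$ on $\fC$. In particular, for every $\nu$ the two pointwise
bounds in~\eqref{eq-bounds} are the best ones that are uniform in $V$ and $t$.
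\item If $\fM$ is a type ${\rm III}_1$ factor with separable predual, then, in
the total variation norm,
\[
\sup_{V,t}\|Q^V_{\nu,t}-Q^V_{\mu,t}\|=\|(\nu-\mu)|_\fC\|.
\]
\een
\end{theorem}

We turn to the protocol itself, in the setting of Section~\ref{sec-spin}.

\begin{theorem}\label{thm-tdl}
Suppose that {\rm (U)} and {\rm (ND)} hold. Let $\nu\n$ be states on $\cO\n$
such that $\nu\n_\cS\to\nu_\cS$ and
\begin{equation}\label{eq-sub}
\Ent(\nu\n|\omega\n)=o(|\Lambda_n|).
\end{equation}
Then, for every coupling and every $t\in\rr$,
\[
\lim_{n\to\infty}Q_t\n=Q_{\nu_\cS\otimes\omega_\cR,t}
\]
weakly. The limit satisfies the bounds in~\eqref{eq-old}, and equals
$Q_{\omega,t}$ for directly coupled reservoirs.
\end{theorem}

Condition~\eqref{eq-sub} covers all normal states, and it cannot be relaxed to a
small multiple of the volume.

\begin{proposition}\label{prop-states}
Suppose that {\rm (U)} holds.
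\ben
\item For every $\nu\in\cN$, the restrictions $\nu\n=\nu|_{\cO\n}$
satisfy~\eqref{eq-sub}.
\item If $V\n=V$ is local, then~\eqref{eq-sub} holds for the states obtained by
evolving $\omega\n$ with the coupled dynamics over times $t_n=o(|\Lambda_n|)$.
\item Let $\kappa>0$, $\kappa\ne1$, and $\nu\n=\e^{-\kappa S\n}/\tr\e^{-\kappa S\n}$.
Then $\nu\n_\cS=\omega_\cS$ and
$|\Ent(\nu\n|\omega\n)|\le C|\kappa-1||\Lambda_n|$, with $C$ independent of $n$
and $\kappa$. If $\omega_t\ne\omega$, no subsequence of $Q_t\n$ converges to
$Q_{\omega,t}$.
\een
\end{proposition}

The hypotheses of Theorem~\ref{thm-tdl} are typically satisfied.

\begin{theorem}\label{thm-gen}
Fix $\beta_1,\ldots,\beta_M>0$ and take $\Phi_j\n=\Phi_j$. Assumptions {\rm (U)}
and {\rm (ND)}, and hence the conclusion of Theorem~\ref{thm-tdl}, hold in each
of the following cases.
\ben
\item Any $d$ and any boxes: for $(\Phi_1,\ldots,\Phi_M)$ in a dense $G_\delta$
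subset of $\cB^M$.
\item $d=1$, any lengths, and $r\ge3$: for Lebesgue almost every
$(\Phi_1,\ldots,\Phi_M)\in\cB_r^M$.
\item $d\ge2$, boxes with pairwise coprime sides, and $r\ge3$: for almost every
element of $\cB_r^M$ that satisfies {\rm (U)}. Assumption {\rm (U)} holds
whenever all $\beta_j\|\Phi_j\|$ are small enough.
\item $d=1$, $q=2$, and prime lengths: for almost every $M$-tuple of real (hence
time-reversal invariant) nearest neighbor interactions.
\een
\end{theorem}

Parts (2) and (3) rest on the following result, of independent interest.

\begin{theorem}\label{thm-ring}
Let $q\ge2$ and $L\ge4$. For Lebesgue almost every self-adjoint operator $h$
acting on four consecutive sites, the Hamiltonian $\sum_{x\in\zz_L}T_x(h)$ on
$(\cc^q)^{\otimes L}$ has simple spectrum.
\end{theorem}

\subsection{Remarks}
\label{sec-rem}

\noindent{\bf 1. Ergodic reservoirs.} In this case $\fC=\cO_\cS$ and
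$h_\nu=(\dim\cK_\cS)\nu_\cS$, so Theorem~\ref{thm-mod} contains~\eqref{eq-old}.
The upper bound becomes $\|\nu_\cS\|\dim\cK_\cS$, which can also be read off
from the proof in~\cite{B1}. A non-trivial ergodic reservoir generates a type
${\rm III}_1$ factor~\cite{Lo}; see~\cite{MV} for a converse. For separable
reservoirs Theorem~\ref{thm-conv} therefore shows that the constants are
optimal, and that $\sup_{V,t}\|Q^V_{\nu,t}-Q^V_{\mu,t}\|=\|\nu_\cS-\mu_\cS\|_1$.
Couplings of $\cS$ to a single reservoir suffice for this.

\medskip\noindent{\bf 2. On Assumption (ND).} It cannot be dropped. Take one
reservoir of free spins $1/2$ with Hamiltonian $\sum_xn_x$, where $n_x$ projects
on spin up, no small system, and $V=\sigma^1_0$. Let $\nu$ be $\omega$
conditioned on $n_0=0$. Only the spin at the origin matters, so the finite
volume statistics equal $Q_{\nu,t}$ and $Q_{\omega,t}$ for all $n$. The first is
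carried by $[0,\infty)$, while the second charges $-\beta_1$ for small $t\ne0$.

Real interactions, and reflection symmetric ones (see~\cite{DER}), make opposite
momenta degenerate. This is why we allow $D>1$.

\medskip\noindent{\bf 3. The modular formula and the thermodynamic limit.} By
Theorem~\ref{thm-gen}(1), {\em any} interactions satisfying (U) have
approximations $\Phi_j\n\to\Phi_j$ for which (ND) holds with $D=1$. In the
example of Remark~2, such approximations give $Q_t\n\to Q_{\omega,t}\ne Q_{\nu,t}$
for $\nu\n=\nu|_{\cO\n}$. Thus, for non-ergodic reservoirs, \eqref{eq-def} need
not be the thermodynamic limit of the protocol. This is why
Theorems~\ref{thm-conv} and~\ref{thm-tdl} are compatible.

\medskip\noindent{\bf 4. Steady states.} In~\cite{B1,B3} the statistics in a
non-equilibrium steady state is defined by taking the volume to infinity first,
and then the time of the first measurement. Proposition~\ref{prop-states}(2)
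allows this time to grow with the system, up to $o(|\Lambda_n|)$, with no effect
other than through the state of $\cS$.

\medskip\noindent{\bf 5. What is not proved.} We do not show that typical
infinite spin reservoirs are ergodic, and our argument needs periodic boundary
conditions. We expect (ND) to hold for almost every nearest neighbor interaction
on every box. For finite range interactions we leave open cubic boxes in
$d\ge2$, the ranges $r=1,2$ outside the spin $1/2$ cases covered by Part~(4) and
by~\cite{KLW}, and the validity of (U) almost everywhere at low temperature in
$d\ge2$. None of these restrictions affects Theorem~\ref{thm-gen}(1).

\section{Proofs}
\label{sec-proofs}

\subsection{Proof of Theorem~\ref{thm-mod}}

Let $P$ be the projection onto $\ker\log\Delta$. By the mean ergodic theorem, for
$A\in\fM$ the averages $R^{-1}\int_0^R\varsigma_\omega^y(A)\d y$ converge
strongly to $E(A)$. Here $E$ is the faithful normal $\omega$-preserving
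conditional expectation onto $\fC$, and one has $E(A)P=PAP$ and
$P\cH=\overline{\fC\Omega}$~\cite[Proposition~4.3.8]{BR1}. Set
$\xi_\nu=h_\nu^{1/2}\Omega\in P\cH$. Then
$\nu(E(A))=\langle\xi_\nu,A\xi_\nu\rangle$.

\medskip\noindent{\bf (1)} Since $\Delta^{-\i\theta}\xi_\nu=\xi_\nu$, the
limit~\eqref{eq-def} equals
$\langle\xi_\nu,\Delta_{\omega_{-t}|\omega}^{\i\theta}\xi_\nu\rangle$. This is
the first claim. Restriction to $P\cH$ is an isomorphism of $\fC$ onto a von
Neumann algebra $\fC P$, which contains
$P\Delta_{\omega_{-t}|\omega}^{\i\theta}P=E([D\omega_{-t}:D\omega]_{\i\theta})P$.
By uniqueness of Fourier transforms, an operator on $P\cH$ commuting with all of
these commutes with $P1_B(-\log\Delta_{\omega_{-t}|\omega})P$ for each Borel set
$B$. The latter is therefore $F_t(B)P$ for a unique positive $F_t(B)\in\fC$, and
$Q_{\nu,t}(B)=\nu(F_t(B))$.

\medskip\noindent{\bf (2)} Since $\omega$ is faithful, $Q_{\omega,t}(B)=0$ forces
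$F_t(B)=0$. So $\rho=\d Q_{\nu,t}/\d Q_{\omega,t}$ exists. The pointwise bounds
follow from $Q_{\nu,t}(B)=\omega(h_\nu F_t(B))$ and the trace property. Suppose
that $\omega(f(h_\nu))<\infty$, and let $\phi$ be the density of the measure
$B\mapsto\omega(f(h_\nu)F_t(B))$ with respect to $Q_{\omega,t}$. For any affine
$\ell\le f$,
\[
\int_B\ell(\rho)\d Q_{\omega,t}=\omega(\ell(h_\nu)F_t(B))\le\int_B\phi\,\d Q_{\omega,t}.
\]
Since $f$ is a countable supremum of such $\ell$, we get $f(\rho)\le\phi$ almost
everywhere. Integration gives the claim.

\medskip\noindent{\bf (3)} For $p>1$, H\"older's inequality and Part (2) give
\[
Q_{\nu,t}(B)\le\omega(h_\nu^p)^{1/p}Q_{\omega,t}(B)^{1-1/p},\qquad
Q_{\omega,t}(B)\le\omega(h_\nu^{1-p})^{1/p}Q_{\nu,t}(B)^{1-1/p}.
\]
Letting first $t$ and then $p$ tend to infinity, we see that
$t^{-1}\log Q_{\nu,t}(B_t)$ and $t^{-1}\log Q_{\omega,t}(B_t)$ have the same upper
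and lower limits for any Borel sets $B_t$.\qed

\subsection{Proof of Theorem~\ref{thm-conv}}

For a unitary $U\in\fM$, let $Q_\nu[U]$ be the spectral measure of $-\log\Delta$
for the vector $U^\ast\xi_\nu$. By~\eqref{eq-coc}, $Q^V_{\nu,t}=Q_\nu[\Gamma_t]$.
If $V=K/t$ with $K=K^\ast\in\cO$, the Dyson expansion gives
$\Gamma_t\to\e^{\i K}$ in norm as $t\to0$. By Kaplansky's density theorem, these
exponentials are strongly dense in the unitary group of $\fM$. Hence, for any
$U$ there is a net $(V,t)$ along which
\begin{equation}\label{eq-approx}
\|Q^V_{\nu,t}-Q_\nu[U]\|\to0\qquad\text{for all }\nu\in\cN.
\end{equation}

Let $\fX$ be the set of operators $X=\int g(y)\varsigma_\omega^y(A)\d y$, where
$A\in\fM$, $g\in L^1(\rr)$, and $\hat g(x)=\int g(y)\e^{\i xy}\d y$ is supported
in $(0,\infty)$ or in $(-\infty,0)$. Clearly $\fX\fC\subset\fX$. For
$\xi\in P\cH$ we have $X\xi=\hat g(\log\Delta)A\xi$. So the spectral measure of
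$-\log\Delta$ for $X\xi$ is carried by an open half-line $B$, and the one for
$X^\ast\xi$ by $-B$. With $U_\epsilon=\e^{-\i\epsilon(X+X^\ast)}$ this gives
\[
\lim_{\epsilon\to0}\epsilon^{-2}Q_\nu[U_\epsilon](B)=\|X\xi_\nu\|^2=\nu(E(X^\ast X)).
\]
Together with~\eqref{eq-approx}, this shows that if $Q^V_{\nu,t}\le c\,Q^V_{\mu,t}$
for all $V,t$, then
\begin{equation}\label{eq-test}
(c\mu-\nu)\big(a^\ast E(X^\ast X)a\big)\ge0\qquad\text{for all }X\in\fX,\ a\in\fC.
\end{equation}

\noindent{\bf (1)} If $\fC=\cc\one$, rigidity follows from
Theorem~\ref{thm-mod}. If $\omega$ is a trace, the cocycle~\eqref{eq-coc} equals
$\one$. Conversely, assume rigidity and that $\omega$ is not a trace. Then
$\Delta\ne\one$, so there is $0\ne X\in\fX$, and $Y=E(X^\ast X)\ne0$.
By~\eqref{eq-test} with $c=1$, all normal states agree on $a^\ast Ya$, which is
therefore a scalar for every $a\in\fC$. Taking $a=\one$, and then any projection,
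we obtain $\fC=\cc\one$.

\medskip\noindent{\bf (2)} Sufficiency follows from Theorem~\ref{thm-mod}(1). For
necessity, let $p\in\fC$ be the support of the negative part of
$(c\mu-\nu)|_\fC$. Taking $a=p$ in~\eqref{eq-test} gives $E(pX^\ast Xp)=0$, and so
$Xp=0$, for all $X\in\fX$. Hence $Ap\Omega\in P\cH$, that is $Ap\in\fC$, for all
$A\in\fM$. It follows that $\fM p\fM\subset\fC$. Since $\fM$ is a factor and
$\fC\ne\fM$, this forces $p=0$.

\medskip\noindent{\bf (3)} Theorem~\ref{thm-mod}(1) gives the upper bound. Let
$p\in\fC$ be the support of the positive part of $(\nu-\mu)|_\fC$. We may assume
that $p\ne0,\one$. Choose $k=b_1p+b_2(\one-p)$ with distinct $b_1,b_2>0$ and
$\omega(k)=1$. The Connes--St\o rmer theorem~\cite{CS} says that on a
${\rm III}_1$ factor with separable predual the unitary orbit of any normal state
is norm dense in $\cN$. So there are unitaries with
$\omega(U_m^\ast\,\cdot\,U_m)\to\omega(k\,\cdot\,)$ in norm. The representatives
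in the natural cone then converge, $U_mJU_mJ\Omega\to k^{1/2}\Omega$, which means
that
\[
\|\Delta^{1/2}U_m^\ast\Omega-U_m^\ast k^{1/2}\Omega\|\to0.
\]
For $a\in\fC$, the operator $J(pa)^\ast J$ commutes with $\fM$ and $\Delta$ and
maps $\Omega$ to $pa\Omega$. Applying it gives
$(\Delta^{1/2}-b_1^{1/2})U_m^\ast pa\Omega\to0$, and likewise with $\one-p$ and
$b_2$. Since $\fC\Omega$ is dense in $P\cH$, for a small interval $I$ around
$-\log b_1$ we get $Q_\nu[U_m](I)\to\nu(p)$ and $Q_\mu[U_m](I)\to\mu(p)$.
By~\eqref{eq-approx}, the supremum is at least
$2(\nu-\mu)(p)=\|(\nu-\mu)|_\fC\|$.\qed

\subsection{Proof of Theorem~\ref{thm-tdl}}

We use the following standard facts; see~\cite[Section~6.2]{BR2} and~\cite{Is}.
One has $\|H_n(\Phi)\|\le|\Lambda_n|\|\Phi\|$, and $H_n(\Phi)$ differs from
$\sum_{X\subset\Lambda_n}\Phi(X)$ by $o(|\Lambda_n|)$ in norm. The pressure
$p(\Phi)=\lim|\Lambda_n|^{-1}\log\tr\e^{-H_n(\Phi)}$ is convex and Lipschitz on
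$\cB$, and the limit is unchanged if $\Phi$ is replaced by $\Phi\n\to\Phi$. The
translation invariant $(\tau_\Phi,\beta)$-KMS states are exactly the states
tangent to $p$ at $\beta\Phi$. They are also the solutions of the variational
principle, and they form a face of the set of translation invariant states.

Thus (U) is equivalent to the G\^ateaux differentiability of $p$ at each
$\beta_j\Phi_j$, and it makes $\omega_j$ extremal invariant. For local
$A\in\cO_j$ and a cube $C$, put $A_C=|C|^{-1}\sum_{x\in C}T_x(A)$. Extremality
gives
\begin{equation}\label{eq-erg}
\lim_{C\uparrow\zz^d}\omega_j(A_C^\ast A_C)=0\qquad\text{if }\omega_j(A)=0.
\end{equation}

In Steps 1--3 we fix $j$, and translations act on the $j$-th reservoir only. We
often drop the superscript $(n)$ from $\nu\n$ and from objects derived from it.

\medskip\noindent{\bf Step 1.} {\em If $\rho\n$ are translation invariant states
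on $\cO\n$ with $\Ent(\rho\n|\omega\n)=o(|\Lambda_n|)$, then
$\rho\n(A)\to\omega_j(A)$ for every local $A\in\cO_j$.} This is the equivalence of
ensembles, as in~\cite[Theorem~2]{MAMW}. Let $A=A^\ast$, and let $\Psi_A\in\cB$
be the interaction formed by the translates of $A$. For $s\in\rr$ and large $n$,
the Gibbs variational inequality gives
\[
s|\Lambda_n|\rho\n(A)=\rho\n(sH_n(\Psi_A))\le-\Ent(\rho\n|\omega\n)
+\log\frac{\tr\e^{-S\n+sH_n(\Psi_A)}}{\tr\e^{-S\n}}.
\]
Hence
$\limsup_ns\rho\n(A)\le p(\beta_j\Phi_j-s\Psi_A)-p(\beta_j\Phi_j)=s\omega_j(A)+o(s)$.
Now let $s\to0$ from both sides.

\medskip\noindent{\bf Step 2.} Let $P_a$ be the eigenprojections of $S\n$, let
$\Pi_k$ be the projection on momentum $k$, and set $P_{ak}=P_a\Pi_k$ and
$K_a=\{k\mid P_{ak}\ne0\}$. The positive functionals
$\rho_{ak}=\nu(P_{ak}\,\cdot\,P_{ak})$ are translation invariant. Their sum $\rho$
is obtained from $\nu$ by a pinching that fixes $\omega\n$. By monotonicity of
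relative entropy, Step~1 applies to $\rho$. For local $A\in\cO_j$, the
Cauchy--Schwarz inequality gives
\[
\sum_{a,k}|\rho_{ak}(A)|=\sum_{a,k}|\rho_{ak}(A_C)|\le\rho(A_C^\ast A_C)^{1/2}.
\]
Apply this to $A-\omega_j(A)$, and let $n\to\infty$ and then $C\uparrow\zz^d$.
Step~1 and~\eqref{eq-erg} yield
\begin{equation}\label{eq-eth}
\limsup_n\sum_{a,k}|\rho_{ak}(A)|\le|\omega_j(A)|.
\end{equation}

\medskip\noindent{\bf Step 3.} Let $\bar\nu=\sum_a\nu(P_a\,\cdot\,P_a)$ be the
state after the first measurement. Let $A\in\cO_j$ be local with
$\omega_j(A)=0$, and let $B$ be a local observable of the other subsystems with
$\|B\|\le1$. We claim that $\bar\nu(BA)\to0$.

Since $B$ is translation invariant,
$P_{ak}BT_x(A)P_{al}=\e^{\i(k-l)\cdot x}P_{ak}BAP_{al}$. With
$A_{kl}=|C|^{-1}\sum_{x\in C}\e^{-\i(k-l)\cdot x}T_x(A)$ we therefore have
\[
\bar\nu(BA)=\sum_a\sum_{k,l\in K_a}\nu(P_{ak}BA_{kl}P_{al}).
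\]
Each term is bounded by $\nu(P_{ak})^{1/2}\rho_{al}(A_{kl}^\ast A_{kl})^{1/2}$.
Since $|K_a|\le D$,
\[
|\bar\nu(BA)|^2\le D\sum_a\sum_{k,l\in K_a}\rho_{al}(A_{kl}^\ast A_{kl}).
\]
If $D=1$, the right-hand side is $\rho(A_C^\ast A_C)$, and the claim follows from
Step~1 and~\eqref{eq-erg}. If $D>1$, we expand $A_{kl}^\ast A_{kl}$, discard the
phases and use~\eqref{eq-eth}:
\[
\limsup_n|\bar\nu(BA)|^2\le\frac{D^2}{|C|^2}\sum_{x,y\in C}
|\omega_j(T_x(A^\ast)T_y(A))|.
\]
A factor state is clustering~\cite[Theorem~2.6.10]{BR1}, so this bound vanishes
as $C\uparrow\zz^d$.

\medskip\noindent{\bf Step 4.} Consider a product $A_\cS A_1\cdots A_M$ of local
observables of the subsystems. By Step~3 we may replace each $A_j$ in turn by
$\omega_j(A_j)$, with an error in the $\bar\nu$-expectation that tends to zero.
Moreover $\bar\nu(A_\cS)=\nu(A_\cS)$, because $A_\cS$ commutes with $S\n$. Hence
$\bar\nu\n\to\nu_\cS\otimes\omega_\cR$ on all local observables.

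For local $A$ supported in $Y$, the commutator $\i[H_j\n,A]$ converges in norm to
the generator of $\tau_j$ applied to $A$. Indeed, for large $n$ the difference is
at most
\[
2\|A\|\Big(|Y|\,\|\Phi_j\n-\Phi_j\|
+2\sum_{X\cap Y\ne\emptyset,\ X\not\subset\Lambda_n}\|\Phi_j(X)\|\Big).
\]
Local observables form a core for this generator~\cite[Theorem~6.2.4]{BR2}. By
the Trotter--Kato theorem, the finite volume free dynamics and modular groups
converge strongly to $\tau_\fr$ and $\varsigma_\omega$, locally uniformly in
time. The Dyson expansion and~\eqref{eq-coc} then show that the finite volume
cocycles converge in norm to $\Gamma_t\varsigma_\omega^\theta(\Gamma_t^\ast)$.
Thus
\[
\lim_n\int_\rr\e^{-\i\theta s}\d Q_t\n(s)
=(\nu_\cS\otimes\omega_\cR)\big(\Gamma_t\varsigma_\omega^\theta(\Gamma_t^\ast)\big).
\]
Since $\nu_\cS\otimes\omega_\cR$ is $\varsigma_\omega$-invariant, this is the
characteristic function of $Q_{\nu_\cS\otimes\omega_\cR,t}$, and L\'evy's theorem
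gives weak convergence. The bounds follow from~\eqref{eq-bounds}, the density of
this state being $(\dim\cK_\cS)\nu_\cS$.\qed

\subsection{Proof of Proposition~\ref{prop-states}}

\noindent{\bf (1)} Set
$f_n(\nu)=-|\Lambda_n|^{-1}\Ent(\nu|_{\cO\n}|\omega\n)\ge0$. The variational
principle for the $\omega_j$ gives $f_n(\omega)\to0$. If $\nu\le c\omega$ with
$c>1$, then $\omega=c^{-1}\nu+(1-c^{-1})\nu'$ for a state $\nu'$. The von Neumann
entropy of this mixture exceeds the average of the two entropies by at most
$\log2$, so $f_n(\nu)\le cf_n(\omega)+c|\Lambda_n|^{-1}\log2\to0$. Such states are
norm dense in $\cN$, because $\Omega$ is cyclic for $\fM'$. Fannes' inequality
and $\|S\n\|=O(|\Lambda_n|)$ give
$|f_n(\nu)-f_n(\mu)|\le C\|\nu-\mu\|+O(|\Lambda_n|^{-1})$, which extends the
result to all of $\cN$.

\medskip\noindent{\bf (2)} The von Neumann entropy is conserved, and $S\n$
commutes with the free Hamiltonian. Hence
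$-\Ent(\nu\n|\omega\n)=\nu\n(S\n)-\omega\n(S\n)\le|t_n|\,\|[S\n,V]\|=O(|t_n|)$.

\medskip\noindent{\bf (3)} The relative entropy is bounded in modulus by
$2|\kappa-1|\|S\n\|$. Suppose that $Q_t\n\to Q_{\omega,t}$ along a subsequence.
Along a further subsequence, $\nu\n$ converges to a state $\omega'$, which is
$(\varsigma_\omega,-\kappa)$-KMS~\cite[Proposition~5.3.25]{BR2}. Let $\Omega'$ and
$\Delta'$ be its GNS vector and modular operator. Since $\bar\nu\n=\nu\n$, the
convergence of the cocycles in Step~4 shows that $Q_{\omega,t}$ is the spectral
measure of $-\kappa^{-1}\log\Delta'$ for $\Gamma_t^\ast\Omega'$. Therefore
\[
\int_\rr\e^{-\kappa s}\d Q_{\omega,t}(s)
=\|\Delta'^{1/2}\Gamma_t^\ast\Omega'\|^2=\|\Gamma_t\Omega'\|^2=1.
\]
In the same way $\int\e^{-s}\d Q_{\omega,t}(s)=1$. The convex function
$\alpha\mapsto\int\e^{-\alpha s}\d Q_{\omega,t}(s)$ thus equals $1$ at the three
points $0,1,\kappa$, which forces $Q_{\omega,t}=\delta_0$. Then
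$\Gamma_t^\ast\Omega\in P\cH$, so $\Gamma_t\in\fC$ and $\omega_t=\omega$.\qed

\subsection{Proof of Theorem~\ref{thm-ring}}
\label{sec-ring}

We shall use the following version of the usual discriminant argument.

\begin{lemma}\label{lem-poly}
Suppose that a self-adjoint matrix depends linearly on a vector of real
parameters, and that for one value of the parameters its eigenvalues have
multiplicity at most $D$. Then the same is true outside the zero set of a
non-zero polynomial.
\end{lemma}

\begin{proof}
List the eigenvalues $E_i$ with multiplicity. The product
$\prod_{|I|=D+1}\sum_{i,i'\in I}(E_i-E_{i'})^2$ is symmetric in them, hence a
polynomial in the parameters. It vanishes iff some multiplicity exceeds $D$.
\end{proof}

It therefore suffices to find one example. We prove by induction on $q\ge1$ that
for every $L\ge1$ there is a self-adjoint $h$, acting on $\min(L,4)$ consecutive
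sites, such that $\sum_xT_x(h)$ has simple spectrum. This is trivial for $q=1$.
It is also trivial for $L\le4$, since $h$ may then be any translation invariant
operator on the ring. Let $q\ge2$ and $L\ge5$.

We call one of the $q$ basis states a vacancy, and regard the others as the
colors of a particle. Let $n_y$ be the occupation number of site $y$ and $\cK_N$
the subspace with $N$ particles. We use only Hamiltonians that conserve $N$. It is
enough to find, for each $N$, one with simple spectrum on $\cK_N$. Indeed, by
Lemma~\ref{lem-poly} some Hamiltonian is then simple on every $\cK_N$, and adding
a large multiple of $\sum_yn_y$ separates the sectors. The case $N=0$ is trivial,
and $N=L$ is the induction hypothesis. From now on $1\le N\le L-1$.

\medskip\noindent{\bf Step 1. Free fermions.} We separate positions from colors,
as in the solution of the $su(q)$ XX chain~\cite{MM}. A vector of $\cK_N$ is a
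function $\psi(x;w)$ of integer positions $x_1<\cdots<x_N<x_1+L$ and of a word
$w=w_1\cdots w_N$ of colors, such that
\begin{equation}\label{eq-rot}
\psi(x_2,\ldots,x_N,x_1+L;w_2\cdots w_Nw_1)=\psi(x;w).
\end{equation}
For $\xi^N=1$, let $\cG_\xi$ be the space of functions of words with
$f(w_2\cdots w_Nw_1)=\xi f(w)$, and let
$Z_\xi=\{z\in\cc\mid z^L=(-1)^{N-1}\xi^{-1}\}$. For $A\subset Z_\xi$ with $|A|=N$,
set
\[
\Psi_A(x)=L^{-N/2}\det[z^{x_i}]_{z\in A,\,1\le i\le N},\qquad
p_r(A)=\sum_{z\in A}z^r.
\]
If $f\in\cG_\xi$, then $f\otimes\Psi_A$ satisfies~\eqref{eq-rot}. For fixed $\xi$,
the $\Psi_A$ form an orthonormal basis of the functions of
$0\le x_1<\cdots<x_N<L$. Hence $\cK_N$ is the orthogonal sum of the spaces
$\cG_\xi\otimes\Psi_A$. The sets $Z_\xi$ are disjoint, so $A$ determines $\xi$.

For $r=1,2,3$, let $(K_r\psi)(x;w)$ be the sum of the values $\pm\psi$ on the
configurations obtained by moving one particle $r$ sites to the right, onto a
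vacancy. The left-to-right order of the colors in the $r+1$ sites involved is
kept fixed, and the sign is the parity of the number of particles jumped over.
Thus $K_r$ is the sum of the translates of an operator on $r+1$ sites.
By~\eqref{eq-rot} we may assume, in each term, that the moving particle is the
first one. Antisymmetry of the determinant then identifies the term for the
$i$-th particle with $f(w)\Psi_A(x+re_i)$, where $e_i$ is the $i$-th unit vector.
Summing over $i$,
\[
K_r(f\otimes\Psi_A)=p_r(A)\,f\otimes\Psi_A.
\]
For $a\in\cc^3$, the Hamiltonian $X_0=\sum_{r=1}^3(a_rK_r+\bar a_rK_r^\ast)$
therefore has the eigenvalues $E_A(a)=2\,{\rm Re}\sum_ra_rp_r(A)$.

Let $W=\sum_yn_yn_{y+1}$, which does not act on words. In terms of the fermionic
operators $c_z$, $z\in Z_\xi$,
\[
W=\frac1L\sum_{\{z_1,z_2\},\{z_3,z_4\}:\ z_1z_2=z_3z_4}
\overline{(z_4-z_3)}\,(z_2-z_1)\,c_{z_3}^\ast c_{z_4}^\ast c_{z_2}c_{z_1}.
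\]
Call $\{z_1,z_2\}\to\{z_3,z_4\}$ a {\em move} of $A$ if $z_1\ne z_2$ lie in $A$,
$z_3\ne z_4$ lie in $Z_\xi\setminus A$, and $z_1z_2=z_3z_4$. For $B\ne A$, the
matrix element $W_{BA}$ is non-zero exactly when $B$ results from a move of $A$,
and then $|W_{BA}|=L^{-1}|z_1-z_2||z_3-z_4|$.

\medskip\noindent{\bf Step 2. A combinatorial lemma.}

\begin{lemma}\label{lem-comb}
Let $A\subset Z_\xi$ and $B\subset Z_{\xi'}$ be distinct sets of cardinality $N$
with $p_r(A)=p_r(B)$ for $r=1,2,3$.
\ben
\item $|A\setminus B|\ge4$. If $\prod_{z\in A}z=\prod_{z\in B}z$, then
$|A\setminus B|\ge5$.
\item $A$ and $B$ do not have the same set of moves.
\een
\end{lemma}

\begin{proof}
(1) By Newton's identities, the disjoint sets $A\setminus B$ and $B\setminus A$,
which have the same cardinality, have the same first three elementary symmetric
functions. These determine a set of at most three points and, together with the
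product, a set of four points.

(2) We first show the following. {\em If $I,I'\subset Z_\xi$ are disjoint and
$|I|\ge|I'|\ge3$, there are $z\in I$ and distinct $u,v\in I'$ such that
$z'=uv/z\notin I'\cup\{z\}$.} Note that $z'\in Z_\xi$. Suppose the claim fails.
Then, for any distinct $u,v\in I'$, the injective map $z\mapsto uv/z$ sends every
$z\in I$ with $z^2\ne uv$ into $I'\setminus\{u,v\}$. Counting shows that
$|I|=|I'|$ and that both square roots of $uv$ lie in $I$. Fixing $u$ and varying
$v$ gives $|I|\ge2(|I'|-1)>|I'|$, a contradiction.

If $\xi=\xi'$, apply this to $I=A\setminus B$ and $I'=B\setminus A$. Since
$z'\notin B\setminus A$, either $z'\in A$ or $z'\notin B$. In the first case
$\{z,z'\}\to\{u,v\}$ is a move of $A$ and not of $B$. In the second case
$\{u,v\}\to\{z,z'\}$ is a move of $B$ and not of $A$.

If $\xi\ne\xi'$, then $A\cap B=\emptyset$, so $N\ge4$ by (1). Since $L>3$, we have
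$p_r(Z_\xi)=p_r(Z_{\xi'})=0$ for $r\le3$. The argument of (1), applied to the
complements, gives $L-N\ge4$. Take for $I,I'$ the sets $A$ and $Z_\xi\setminus A$,
the larger one first. Then $z'\in I\setminus\{z\}$, and one of
$\{z,z'\}\to\{u,v\}$ and its reverse is a move of $A$. It is not a move of $B$,
because $Z_\xi\cap Z_{\xi'}=\emptyset$.
\end{proof}

\noindent{\bf Step 3. The second order shifts determine the moves.} For a move,
put $d_r=z_1^r+z_2^r-z_3^r-z_4^r$ and $\ell(a)=2\,{\rm Re}\sum_{r=1}^3a_rd_r$.
Define the rational function on $\cc^3=\rr^6$
\[
R_A(a)=\sum_{\text{moves of }A}\frac{|z_1-z_2|^2|z_3-z_4|^2}{L^2\,\ell(a)}.
\]
Write $\varpi=z_1z_2=z_3z_4$, $s=z_1+z_2$ and $s'=z_3+z_4$. The two pairs are
different, so $d_1=s-s'\ne0$. Since all $|z_i|=1$,
\[
d_1/\bar d_1=\varpi,\qquad d_2/d_1=s+s',\qquad d_3/d_1=(s+s')^2-ss'-3\varpi.
\]
The hyperplane $\ker\ell$ determines $(d_1,d_2,d_3)$ up to a real factor. It
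therefore determines $\varpi$ and $\{s,s'\}$, that is, the move up to reversal. A
set cannot have both a move and its reverse. So the terms of $R_A$ have poles on
distinct hyperplanes, and the sign of each term fixes the direction of the move.
Hence $R_A$ determines the set of moves of $A$.

By Lemma~\ref{lem-comb}(2), the pairs of functions $(E_A,R_A)$ are therefore all
different. Fix $a$, outside all the poles, such that the pairs of numbers
$(E_A(a),R_A(a))$ are all different, and such that $E_A(a)=E_B(a)$ only if
$p_r(A)=p_r(B)$ for $r=1,2,3$. Only finitely many proper algebraic subsets of
$\rr^6$ have to be avoided.

\medskip\noindent{\bf Step 4. Perturbation by $W$.} Fix $\xi$ and consider
$X_0+gW$, $g\in\rr$, on the span of the $\Psi_A$, $A\subset Z_\xi$. A move
preserves the product of the elements of a set and changes two of them. By
Lemma~\ref{lem-comb}(1), distinct sets joined by at most two moves have different
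energies $E_A$.

Let $W_{\rm d}$ and $W_{\rm o}$ be the diagonal and off-diagonal parts of $W$.
Let $G_1$ be the anti-Hermitian matrix with entries $W_{AB}/(E_A-E_B)$ on pairs
joined by a move, and zero elsewhere. Then $[G_1,X_0]=-W_{\rm o}$, and
\[
\e^{gG_1}(X_0+gW)\e^{-gG_1}=X_0+gW_{\rm d}
+g^2\big([G_1,W_{\rm d}]+\tfrac12[G_1,W_{\rm o}]\big)+O(g^3).
\]
The coefficient of $g^2$ has the diagonal entries $R_A$. Its off-diagonal entries
join sets at most two moves apart, hence of different energies. A second unitary
conjugation $\e^{g^2G_2}$, defined in the same way, removes them. Thus $X_0+gW$
is conjugate, by a unitary $\one+O(g)$, to
\[
{\rm diag}\big(E_A+gW_{AA}+g^2R_A\big)+O(g^3).
\]
By Step~3, for small $g$ these diagonal entries, taken over all $\xi$ and $A$,
are at mutual distance at least $cg^2$ with $c>0$. For small $g\ne0$, the
eigenspaces of $X=X_0+gW$ in $\cK_N$ are therefore exactly the non-zero spaces
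$\cG_\xi\otimes\tilde\Psi_A$, with unit vectors $\tilde\Psi_A=\Psi_A+O(g)$.

\medskip\noindent{\bf Step 5. Splitting the colors.} Let $m=\min(N,4)$. By the
induction hypothesis there is $h'$, acting on $m$ sites with $q-1$ colors, such
that $H'=\sum_{i\in\zz_N}T_i(h')$ has simple spectrum on the ring of $N$ sites.
Let $h'$ act on $m$ consecutive sites of the original ring, as zero if one of
them is vacant, and put $Y=\sum_{y\in\zz_L}T_y(h')$. This operator does not move
the particles. For $f,f'\in\cG_\xi$ we have
$\langle f',T_i(h')f\rangle=N^{-1}\langle f',H'f\rangle$ for every $i$. So the
compression of $Y$ to $\cG_\xi\otimes\tilde\Psi_A$ is
\[
\frac1N\Big\langle\tilde\Psi_A,\sum_yn_y\cdots n_{y+m-1}\tilde\Psi_A\Big\rangle\,
H'|_{\cG_\xi}.
\]
The Vandermonde determinant $\Psi_A(0,1,\ldots,N-1)$ is non-zero, so the scalar
factor is positive for small $g$. Hence all these compressions have simple
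spectrum. By first order perturbation theory, $X+\epsilon Y$ has simple spectrum
on $\cK_N$ for small $\epsilon\ne0$. This completes the induction.\qed

\subsection{Proof of Theorem~\ref{thm-gen}}

Fix a box, and suppose that a linear space of interactions contains one whose
periodic Hamiltonian $H$ has multiplicities at most $D_0$. For suitable real
$s_j$, the operator $\sum_j\beta_js_jH_j$ on $M$ copies has multiplicities at most
$D_0^M$. By Lemma~\ref{lem-poly}, the same bound holds for $S\n$, acting on the
reservoirs, for an open dense set of $M$-tuples in that space. In finite
dimension this set has full measure. As there are countably many boxes, one
example for each box suffices for the bound in (ND).

\medskip\noindent{\bf (1)} Any translation invariant self-adjoint operator $H$ on
the torus is a periodic Hamiltonian: take $\Phi(\Lambda_n)=H/|\Lambda_n|$ and its
translates. An operator that is diagonal in a basis of momentum eigenvectors,
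with distinct entries, gives an example with $D_0=1$. By Mazur's theorem, the
continuous convex function $p$ on the separable Banach space $\cB$ is G\^ateaux
differentiable on a dense $G_\delta$ set, which gives (U). Baire's theorem
concludes the proof.

\medskip\noindent{\bf (2), (3)} For $d=1$ the example is given by
Theorem~\ref{thm-ring}. If $d\ge2$ and the sides are pairwise coprime, the vector
$(1,\ldots,1)$ generates the torus. Its multiples form a single ring of length
$|\Lambda_n|$, and four consecutive sites of this ring form a set of
$\ell^\infty$-diameter $3$. So Theorem~\ref{thm-ring} applies again. For finite
range interactions the KMS state is unique at all temperatures if
$d=1$~\cite{Ar}, and at high temperature in any
dimension~\cite[Proposition~6.2.45]{BR2}. This gives the statements about (U).

\medskip\noindent{\bf (4)} The KMS state is unique, hence a factor state. Let $L$
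be an odd prime and $\zeta=\e^{2\pi\i/L}$. Step~1 of Section~\ref{sec-ring}, with
$q=2$, shows that the eigenvalues of the normal operator $K_1$ are the numbers
$(-1)^{|I|-1}\sum_{k\in I}\zeta^k$, $I\subset\zz_L$. Up to a factor, the only
rational linear relation among the $\zeta^k$ is $\sum_k\zeta^k=0$. So two
different sets give the same eigenvalue only if they are complementary. For
generic $a\in\cc$, the Hamiltonian $aK_1+\bar aK_1^\ast$ thus has multiplicities
at most $2$. In a suitable single site basis $K_1=\sum_ys_y^+s_{y+1}^-$ with
$s^\pm=(\sigma^3\pm\i\sigma^1)/2$. Complex conjugation then exchanges $K_1$ and
$K_1^\ast$, so this Hamiltonian is real. It is the required example, with
$D_0=2$.\qed

\begin{thebibliography}{MAMW}\small

\bibitem[Ar]{Ar} H.~Araki, On uniqueness of KMS states of one-dimensional quantum
lattice systems, Commun. Math. Phys. 44 (1975), 1--7.

\bibitem[B1]{B1} T.~Benoist, L.~Bruneau, V.~Jak\v si\'c, A.~Panati and
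C.-A.~Pillet, A note on two-times measurement entropy production and modular
theory, Lett. Math. Phys. 114 (2024), 32; arXiv:2310.10582.

\bibitem[B2]{B2} T.~Benoist, L.~Bruneau, V.~Jak\v si\'c, A.~Panati and
C.-A.~Pillet, On the thermodynamic limit of two-time measurement entropy
production, Rev. Math. Phys. 38 (2026), 2461006; arXiv:2402.09380.

\bibitem[B3]{B3} T.~Benoist, L.~Bruneau, V.~Jak\v si\'c, A.~Panati and
C.-A.~Pillet, Entropic fluctuations in statistical mechanics II. Quantum
dynamical systems, Commun. Math. Phys. 406 (2025), 201.

\bibitem[B4]{B4} T.~Benoist, L.~Bruneau, V.~Jak\v si\'c, A.~Panati and
C.-A.~Pillet, Entropic fluctuations in quantum statistical mechanics: a review,
arXiv:2610.40463.

\bibitem[BR1]{BR1} O.~Bratteli and D.~W.~Robinson, {\em Operator Algebras and
Quantum Statistical Mechanics 1}, 2nd ed., Springer, 1987.

\bibitem[BR2]{BR2} O.~Bratteli and D.~W.~Robinson, {\em Operator Algebras and
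Quantum Statistical Mechanics 2}, 2nd ed., Springer, 1997.

\bibitem[CS]{CS} A.~Connes and E.~St\o rmer, Homogeneity of the state space of
factors of type ${\rm III}_1$, J. Funct. Anal. 28 (1978), 187--196.

\bibitem[DER]{DER} L.~Dabelow, C.~Eidecker-Dunkel and P.~Reimann, Basis
dependence of eigenstate thermalization, arXiv:2603.23058.

\bibitem[FBC]{FBC} T.~Farrelly, F.~G.~S.~L.~Brand\~ao and M.~Cramer,
Thermalization and return to equilibrium on finite quantum lattice systems,
Phys. Rev. Lett. 118 (2017), 140601.

\bibitem[HH]{HH} Y.~Huang and A.~W.~Harrow, Instability of localization in
translation-invariant systems, arXiv:1907.13392.

\bibitem[IKS]{IKS} E.~Iyoda, K.~Kaneko and T.~Sagawa, Fluctuation theorem for
many-body pure quantum states, Phys. Rev. Lett. 119 (2017), 100601.

\bibitem[Is]{Is} R.~B.~Israel, {\em Convexity in the Theory of Lattice Gases},
Princeton University Press, 1979.

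\bibitem[JOPP]{JOPP} V.~Jak\v si\'c, Y.~Ogata, Y.~Pautrat and C.-A.~Pillet,
Entropic fluctuations in quantum statistical mechanics: an introduction, in {\em
Quantum Theory from Small to Large Scales}, Oxford University Press, 2012.

\bibitem[KLW]{KLW} J.~P.~Keating, N.~Linden and H.~J.~Wells, Spectra and
eigenstates of spin chain Hamiltonians, Commun. Math. Phys. 338 (2015), 81--102.

\bibitem[Ku]{Ku} J.~Kurchan, A quantum fluctuation theorem,
arXiv:cond-mat/0007360.

\bibitem[Lo]{Lo} R.~Longo, Notes on algebraic invariants for non-commutative
dynamical systems, Commun. Math. Phys. 69 (1979), 195--207.

\bibitem[MAMW]{MAMW} M.~P.~M\"uller, E.~Adlam, L.~Masanes and N.~Wiebe,
Thermalization and canonical typicality in translation-invariant quantum lattice
systems, Commun. Math. Phys. 340 (2015), 499--561.

\bibitem[MM]{MM} Z.~Maassarani and P.~Mathieu, The $su(N)$ XX model, Nucl. Phys.
B 517 (1998), 395--408.

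\bibitem[MV]{MV} A.~Marrakchi and S.~Vaes, Ergodic states on type ${\rm III}_1$
factors and ergodic actions, arXiv:2305.14217.

\bibitem[Ta]{Ta} H.~Tasaki, Jarzynski relations for quantum systems and some
applications, arXiv:cond-mat/0009244.

\bibitem[TM]{TM} S.~Tasaki and T.~Matsui, Fluctuation theorem, nonequilibrium
steady states and MacLennan--Zubarev ensembles of a class of large quantum
systems, in {\em Fundamental Aspects of Quantum Physics}, World Scientific, 2003.

\end{thebibliography}
\end{document}
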